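# Rigidity of plane triangulations without the Delaunay condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a triangulation of the plane whose angles are bounded away from $\pi$ is rigid under Luo's discrete conformal change, among all geodesic embeddings. Neither triangulation is assumed to be Delaunay or to have a lower angle bound. We also construct a triangulation of the plane that is discretely conformal to a triangulation of a strip, so the angle hypothesis cannot be dropped.

## 1. Introduction

Let $\mathcal T$ be a simplicial triangulation of the plane. An embedding $\phi:|\mathcal T|\to\mathbb C$ is *geodesic* if it maps edges to straight segments. It is a *geodesic homeomorphism* if it is also onto. Following Luo [L], two geodesic embeddings $\phi,\psi$ are *discretely conformal* if there is a function $u$ on the vertices such that
$$|\psi(i)-\psi(j)|=e^{(u_i+u_j)/2}|\phi(i)-\phi(j)|\quad\text{for every edge }ij.$$
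An embedding is *Delaunay* if the two angles opposite each edge sum to at most $\pi$.

Suppose that $\phi$ is onto. Then $u$ is known to be constant in the following cases.

* $\phi$ is the regular hexagonal triangulation and $\psi$ is uniformly acute (Wu–Gu–Sun [WGS], partially solving a conjecture of Luo) or Delaunay (Dai–Ge–Ma [DGM], Luo–Sun–Wu [LSW]).
* All angles of both $\phi$ and $\psi$ are at most $\pi/2-\varepsilon$ (Wu [W]).
* Both have angles bounded below, $\phi$ is uniformly Delaunay, and $\psi$ is Delaunay (Dai [D], Dai–Wu [DW]).
* Both are Delaunay and both are onto (Luo–Luo–Rao [LLR, Corollary 1.4]). See [Z] and [LLRZ] for the disc and for uniformization.

All of these results require both triangulations to be Delaunay. That condition supplies the maximum principle. It also gives the convexity of the associated ideal polyhedron [BPS], through which [LLR] applies Pogorelov's theorem. We remove it on both sides.

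**Theorem A.** *Let $\phi$ be a geodesic homeomorphism all of whose angles are at most $\pi-\varepsilon$, for some $\varepsilon>0$. Let $\psi$ be any geodesic embedding discretely conformal to $\phi$. Then $u$ is constant, so the two triangulations differ by a similarity.*

Thus Wu's bound $\pi/2-\varepsilon$ becomes $\pi-\varepsilon$ for $\phi$, and the angle hypothesis on $\psi$ disappears. Theorem A contains the theorems of [W], [D] and [DW]. It applies to every doubly periodic triangulation, every non-obtuse triangulation, and every triangulation with angles bounded below. In particular, **every geodesic embedding discretely conformal to the regular hexagonal triangulation is regular.**

**Theorem B.** *There is a geodesic homeomorphism that is discretely conformal to a geodesic embedding onto an open strip. Hence Theorem A fails for $\varepsilon=0$.*

Theorem A does not contain the result of [LLR], since a Delaunay triangulation can have angles tending to $\pi$. To our knowledge, it is the first rigidity theorem for this problem that needs no convexity.

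**Method.** We define an energy that vanishes only for similarities, and a rotation function $\theta$ that plays the role of a harmonic conjugate of $u$. If the energy were infinite, a rescaling in the style of Zalcman [Za] would produce regions where $u$ and $\theta$ are close to large, independent linear functions. A winding argument shows that this is impossible for an embedding. An integration by parts then shows that finite energy must be zero. We use standard facts on Sobolev and BV functions [EG] and the John–Nirenberg inequality [JN].

## 2. The rotation function

In Sections 2–6 we assume the hypotheses of Theorem A. Constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $\varepsilon$. Triangles are closed, the discs $B(z,t)$ are open, and $B_t=B(0,t)$.

Identify $\mathcal T$ with its image under $\phi$, a locally finite triangulation of $\mathbb C$ with vertex set $V=\{z_i\}$. Put $w_i=\psi(z_i)$. After a reflection, $\psi$ preserves orientation.

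Order the sides of a triangle $T$ by length, breaking ties arbitrarily. Let $s=s_T$ be the largest length and $\ell=\ell_T$ the smallest. The *apex* is the vertex opposite the shortest side, and $\alpha_T$ is the angle there. The largest angle lies in $[\pi/3,\pi-\varepsilon]$. Therefore:

* the circumradius is $\approx s$, and the area is $|T|\approx \ell s$;
* each angle is comparable to its sine, and to the opposite side divided by $s$;
* the two non-apex angles lie in $[\varepsilon/2,\pi-\varepsilon]$.

Put $h_i=e^{-u_i/2}$, so that on each edge
$$|w_i-w_j|=|z_i-z_j|/(h_ih_j).\tag{1}$$
Using barycentric coordinates $\beta_i$ on each triangle, define
$$h=\sum\beta_ih_i,\qquad v=\log h,\qquad u=-2v,\qquad f=\frac1h\sum\beta_ih_iw_i .$$
The map $f$ sends each $T$ projectively onto $\psi(T)$, and it is an orientation-preserving embedding of $\mathbb C$. It is the angle-bisector-preserving interpolation of [BBS].

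The space of pairs $z\ne z'$ is homotopy equivalent to a circle, on which $(f(z)-f(z'))/(z-z')$ has winding number zero. So there is a continuous branch
$$G(z,z')=\arg\frac{f(z)-f(z')}{z-z'} .$$
It is symmetric, because $G(z,z')-G(z',z)$ is constant and antisymmetric.

For an edge $e=ij$, put $\theta_e=G(z_i,z_j)$. Let $\theta_T$ be the value of $\theta_e$ on the longest side of $T$. Let $\theta$ be the function equal to $\theta_T$ inside each $T$.

Write $\alpha_i,\alpha_i'$ for corresponding angles of $T$ and $f(T)$. Put $\delta_i=\alpha_i'-\alpha_i$, and let $\delta_T$ be this difference at the apex. If $i,j,k$ are in counterclockwise order, then following $G(z_i,\cdot)$ along the side $jk$ gives
$$\theta_{ik}-\theta_{ij}=\delta_i\in(-\pi,\pi).\tag{2}$$

In integrals over $\partial T$, the symbol $\theta_e$ refers to the side being traversed. Let $q=\Phi(v)$ with $\Phi$ smooth, and let $\eta\in C_c^\infty(\mathbb C)$. Each edge is traversed once in each direction, so Stokes' theorem gives
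$$\sum_T\oint_{\partial T}\eta\,(\theta_e-\theta_T)\,dq=-\int\theta\,d\eta\wedge dq .\tag{3}$$
The right side is unchanged if a constant is added to $\theta$.

Call a path *monotone* if some linear function is strictly monotone along it. The next lemma is a version of Hopf's secant argument for turning tangents.

**Lemma 1.** *Let $\Gamma$ be a concatenation of at most five monotone paths, running from $a\in T$ to $b\in T'$. Suppose that $f$ maps the endpoints to the boundary of an open disc $D$, and the rest of $\Gamma$ into $D$. Then $|\theta_T-\theta_{T'}|\le30\pi$.*

*Proof.* On the union of the triangles containing a point $z$, the map $f$ sends segments from $z$ to segments and preserves their cyclic order. So $G(z,\cdot)$ oscillates there by at most $2\pi$. Apply this at $a$, and at an endpoint $z_i\neq a$ of the longest side of $T$. We obtain $|G(a,z)-\theta_T|\le4\pi$ for $z$ near $a$. This settles the case $a=b$.

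Otherwise let $z$ run along $\Gamma$ from near $a$ to $b$. Then $f(z)-f(a)$ stays in a half-plane, so its argument changes by at most $\pi$. Each monotone piece misses an open ray from $a$, so $\arg(z-a)$ changes by at most $10\pi$. Hence $|G(a,b)-\theta_T|\le15\pi$. The same holds for $T'$. ∎

## 3. Estimates on one triangle

Fix $T$, and let $M$ be the Möbius map with $M(z_i)=w_i$ at its three vertices. There is a complex affine function $g$ such that
$$\frac{M(z)-M(z')}{z-z'}=\frac1{g(z)g(z')}.$$
By (1), $|g(z_i)|=h_i$. The two triangles have the same orientation, so $M$ maps the closed circumdisc of $T$ onto that of $f(T)$. Hence $g$ has no zero in the closed circumdisc of $T$. Define
$$\kappa_T=|g'|,\qquad \omega=\kappa_T/h\ \text{ on }T,\qquad E(A)=\int_A\omega^2 .$$
The *energy* $E$ is invariant under similarities of the source and of the target. The derivative of $h$ along each side has modulus at most $\kappa_T$. Using the two sides at the largest angle, we get
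$$|\nabla v|\lesssim\omega.\tag{4}$$

If $\kappa_T=0$, then $f|_T$ is a similarity. In that case we put $m_T=0$, and the estimates needed for $T$ are trivial.

Assume now that $\kappa_T\neq0$, and let $p$ be the zero of $g$. Put $d_i=|z_i-p|=h_i/\kappa_T$, and number the vertices so that $d_1\le d_2\le d_3$. Set
$$r=1/\omega=\sum\beta_id_i,\qquad m=m_T=\frac{|T|}{d_2d_3}.$$
Then
$$|z-z_1|\le2r(z)\ \text{ on }T,\qquad m_T\le4E(T).\tag{5}$$
The first inequality follows from $|z_i-z_1|\le2d_i$. For the second, the set $\{\beta_3\le d_2/d_3\}$ has area at least $|T|d_2/d_3$, and $r\le2d_2$ on it.

Choose coordinates in which $p=0$ and the circumcircle has centre $o>0$ and radius $\rho<o$. On the circumdisc write $z=e^{x+iy}$ with $|y|<\pi/2$. Then $v(z_j)=x_j+\log\kappa_T$, and
$$\theta_{jk}=\text{const}-y_j-y_k .\tag{6}$$
Indeed, this holds modulo $2\pi$, and the differences between sides lie in $(-\pi,\pi)$ for both expressions.

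So $|\delta_i|$ is the angle subtended at $p$ by the opposite side $e=jk$. With $D_e=\max(d_j,d_k)$, it follows that
$$|\delta_i|\lesssim |e|/D_e,\qquad \min\bigl(1,|v(z_j)-v(z_k)|\bigr)\lesssim|e|/D_e .\tag{7}$$

**Lemma 2.** *If $\kappa_T\ne0$ and $|\Phi''|<\Phi'$ on $\mathbb R$, then $\oint_{\partial T}\theta_e\,d\Phi(v)>0$.*

For $\Phi(v)=v$, this monotonicity underlies the convex variational principle of [BPS].

*Proof.* Put $q=\Phi(x+\log\kappa_T)$. By (6), the integral is twice the signed area of the triangle with vertices $(q_j,y_j)$. The circumdisc is $\{\Psi\le0\}$, where
$$\Psi=\frac{|z-o|^2-\rho^2}{|z|}=e^x+(o^2-\rho^2)e^{-x}-2o\cos y .$$
Since $|\Phi''|<\Phi'$, both $e^x$ and $e^{-x}$ are strictly convex functions of $q$. Thus $z\mapsto(q,y)$ maps the circumdisc onto a strictly convex set, preserving orientation. The signed area is therefore positive. ∎

We also need a quantitative, truncated version. For $R\ge d_1$, equation (2) gives
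$$Q_T(R):=\int_{\partial T\cap\{r\le R\}}(\theta_e-\theta_T)\,dv
=-\delta_1\log\frac{\min(d_2,R)}{d_1}+\delta_3\log\frac{\min(d_3,R)}{\min(d_2,R)} .$$

**Lemma 3.** *There is $L=L(\varepsilon)\ge1$ such that $Q_T(R)\gtrsim E(T\cap\{r\le R\})$ whenever $R\ge Ld_1$.*

*Proof.* We first show that
$$E(T\cap\{r\le R\})\le4m\Bigl(1+\log\frac{\min(d_2,R)}{d_1}\Bigr).\tag{8}$$
This is clear if $d_3\le2d_1$. Otherwise, push area forward by the affine function $r$. The resulting density is a tent function on $[d_1,d_3]$ with peak at $d_2$. Its value at $t$ is at most $(4|T|/d_3)\min(1,t/d_2)$. Integrating against $t^{-2}$ gives (8).

Write $l_{ij}$ and $l'_{ij}$ for the side lengths of $T$ and $f(T)$. The $l'_{ij}$ are proportional to $l_{ij}/(d_id_j)$. We will choose $K$ large, and then $L$ much larger.

*Case 1: $d_2\ge Kd_1$.* Here $l_{12}\approx d_2$ and $l_{13}\approx d_3\approx s$. Consequently
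$$\alpha_1\ge\frac{2|T|}{l_{12}l_{13}}\ge \frac m2,\qquad
\frac{l'_{23}}{l'_{12}}=\frac{l_{23}d_1}{l_{12}d_3}\lesssim\frac{\alpha_1}K .$$
For large $K$ this gives $\alpha_1'\le\alpha_1/2$, so $-\delta_1\ge m/4$. Also $\delta_3\ge-\alpha_3$, and
$$\alpha_3\log\frac{d_3}{d_2}\lesssim\frac{|T|}{l_{13}l_{23}}\cdot\frac{l_{23}}{d_2}\lesssim m .$$
Thus $Q_T(R)\ge\frac m4\log(\min(d_2,R)/d_1)-O(m)$. The logarithm is at least $\log K$, so the lemma follows from (8) when $K$ is large.

Fix such a $K$. In the remaining cases $d_2<Kd_1$, and it suffices to prove $Q_T(R)\gtrsim m$.

*Case 2: $d_2<Kd_1$ and $d_3>Ld_1$.* Constants in this case are independent of $L$, and $o(1)$ refers to $L\to\infty$. The apex is $z_3$, and
$$l_{13},\,l_{23}=(1+o(1))d_3,\qquad m\approx \frac{l_{12}}{d_2}\le 2,\qquad \alpha_3\Bigl(1+\log\frac{d_3}{d_2}\Bigr)=o(1)\,m .$$
Put $a=\log(d_2/d_1)$, so that $a\lesssim m$. The exponential is $d_2$-Lipschitz on $\{x\le\log d_2\}$. Hence $a+|\delta_3|\ge l_{12}/d_2\gtrsim m$. Let $\gamma>0$ be a small constant, chosen before $L$.

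If $\delta_3\ge\gamma m$, then $Q_T(R)\ge\gamma m\log(L/K)-\pi a\ge m$ for large $L$.

If $\delta_3<\gamma m$, then for large $L$ we have $|\delta_3|\le\gamma m$ and $\alpha_3'\le2\gamma m$. In particular $a\gtrsim m$. Moreover
$$\frac{l'_{12}}{l'_{23}}=\frac{l_{12}d_3}{l_{23}d_1}\gtrsim m,\qquad
\frac{l'_{13}}{l'_{23}}=e^a\frac{l_{13}}{l_{23}}\ge e^a\bigl(1-o(1)m\bigr)>1 .$$
The first inequality and the sine law give $\sin\alpha_1'\lesssim\gamma$. The second shows that $\alpha'_1$ is acute. For small $\gamma$ we get $\alpha_1'\le\varepsilon/4$, whereas $\alpha_1\ge\varepsilon/2$. Hence $Q_T(R)\ge\varepsilon a/4-o(1)m\gtrsim m$. Now fix $L$.

*Case 3: $d_2<Kd_1$ and $d_3\le Ld_1$.* Here $Q_T(R)=2|\Delta|$, where $\Delta$ is the triangle with vertices $(x_j,y_j)$. Each side of $\Delta$ is at least $1/d_3$ times the corresponding side of $T$.

At the vertices of $\Delta$ we have $\Psi=0$, $|\nabla\Psi|=2\rho$ and $2o\cos y_j\ge d_1$. So the Hessian of $\Psi$ in $(x,y)$ is at least $d_1I$ on $\Delta$.

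Let $\lambda\ge s/d_3$ be the length of the longest side of $\Delta$, and let $H$ be the altitude onto that side. Let $t\le\lambda/2$ be the distance from the foot of the altitude to the nearer endpoint. Convexity gives
$$-2\rho H\le\Psi(\text{foot})\le-d_1t\lambda/4 .$$
Since $\rho\approx s$, we get $H\gtrsim t$. Also $H+t\ge\ell/d_3$. Therefore $2|\Delta|=\lambda H\gtrsim s\ell/d_3^2\gtrsim m$. ∎

Let $\nu_T$ be arclength on $\partial T$ weighted by $|\theta_e-\theta_T|$, and put $\nu=\sum_T\nu_T$. The variation measure of $\theta$ satisfies $|D\theta|\le\nu$. Put
$$\tau_T=\alpha_T+|\delta_T| .$$

**Lemma 4.** *Let $\beta$ be the barycentric coordinate of the apex. Then:*

(a) $\nu_T(\mathbb C)\lesssim s_T\sqrt{\tau_Tm_T}$;

(b) $h^2\|Df\|\lesssim1+\beta|\delta_T|/\alpha_T$ *on $T$;*

(c) $h^{-4}\lesssim\det Df+\omega^2(\operatorname{diam}f(T))^2$ *on $T$.*

*Proof.* (a) Note that $|T|/d_3\le\sqrt{|T|m}\lesssim s\sqrt{\tau_Tm}$. The middle side has $D_e\ge\max(s/4,d_3-s)\ge d_3/5$. By (2) and (7), the shortest side therefore carries mass $\lesssim\ell s/d_3\approx|T|/d_3$.

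The middle side carries mass at most $s|\delta_T|$. If the shortest side has $D_e\ge d_3/2$, this is again $\lesssim|T|/d_3$. Otherwise $s\ge d_3/2$, so $|\delta_T|\lesssim\ell/d_2\lesssim m$ and $s|\delta_T|\lesssim s\sqrt{\tau_Tm}$.

(b) Both $hf$ and $h$ are affine on $T$, so $h^2Df=h\,D(hf)-hf\,Dh$ is affine in $z$. Its value at a vertex $z_k$ sends $z_j-z_k$ to
$$h_jh_k(w_j-w_k)=e^{i\theta_{jk}}(z_j-z_k).$$
This value differs from the rotation $e^{i\theta_{jk}}$ by at most $|\delta_k|/\sin\alpha_k$ in norm. Hence
$$\|h^2Df-e^{i\theta_T}\|\lesssim\max_k|\delta_k|+\beta|\delta_T|/\alpha_T,\tag{9}$$
which proves (b).

(c) If $s/d_3$ is below a small constant, (7) makes the left side of (9) at most $1/2$. Then $\det Df\ge h^{-4}/4$. Otherwise $s\gtrsim d_3$. Some side at $z_1$ has length at least $s/2$, and its image has length at least
$$\frac{s}{2h_1\kappa_Td_3}\gtrsim\frac1{h\kappa_T}=\frac{h^{-2}}\omega .\qquad∎$$

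## 4. Packing estimates

We must control long stacks of thin triangles, whose apex angles could be greatly enlarged by $f$.

**Lemma 5.** *If $z\in T$, then some vertex of $T$ is at distance $\lesssim\operatorname{dist}(z,V)$ from $z$.*

*Proof.* For $x$ on an edge, let $\sigma(x)$ be the distance to the nearer endpoint of that edge. We claim that $\sigma$ is $O(1)$-Lipschitz on the boundary of each triangle $abc$. Take $x\in[a,b]$ and $y\in[a,c]$.

* If $a$ is not the apex, then $\sigma(y)\le|y-a|\lesssim|x-y|$.
* If $\sigma(x)=|x-a|$, then $\sigma(y)\le\sigma(x)+|x-y|$.
* Otherwise $a$ is the apex and $|x-a|\ge|b-a|/2$. Then $|x-y|\gtrsim\ell$, and $\sigma(y)\le|y-c|\le\sigma(x)+|x-y|+\ell$.

This proves the claim. Extend $\sigma$ over each triangle with the same Lipschitz constant. We obtain an $O(1)$-Lipschitz function on $\mathbb C$ that vanishes on $V$. This proves the lemma for $z\in\partial T$. For general $z$, apply this case at a point where the segment from $z$ to a nearest vertex meets $\partial T$. ∎

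**Lemma 6.** *There is $\gamma=\gamma(\varepsilon)>0$ with the following property. For $z\notin V$, put $W(z)=B(z,\gamma\operatorname{dist}(z,V))$. Then the triangles meeting $W(z)$ satisfy $\sum\tau_T\lesssim1$, and their values $\theta_T$ differ by $O(1)$.*

*Proof.* The edges meeting $W=W(z)$ cut it along disjoint chords. If two sides of a triangle meet $W$, the angle between them is $O(\gamma)$. For small $\gamma$ it must be the apex angle. So the triangles meeting $W$ form a chain.

We may assume that the chain has at least three members $T_0,\dots,T_{J+1}$. Put $e_k=T_k\cap T_{k+1}$. In this proof, $\alpha_k$, $\delta_k$ and $\ell_k$ stand for $\alpha_{T_k}$, $\delta_{T_k}$ and $\ell_{T_k}$, where $1\le k\le J$.

A segment in $W$ from the interior of $T_0$ to that of $T_{J+1}$ crosses the edges $e_k$ in order. Its part in $T_k$ subtends the angle $\alpha_k$ at the apex, from a distance at least $\operatorname{dist}(z,V)/2$. Hence
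$$\sum\alpha_k\lesssim\gamma .$$
By (2), it remains to show that $\sum|\delta_k|\lesssim1$.

Write $e_k=[a_k,b_k]$, with all the $a_k$ on one side of the line through the segment. Say that $k$ has *type $a$* if $a_k=a_{k-1}$, and *type $b$* if $b_k=b_{k-1}$. We have $\ell_k\lesssim\alpha_k|e_{k-1}|$. The triangle inequality for $g$ gives $\kappa_{T_k}|e_{k-1}|\le h(a_{k-1})+h(b_{k-1})$. So the change of $h$ along the shortest side of $T_k$ is at most
$$\kappa_{T_k}\ell_k\lesssim\alpha_k\bigl(h(a_{k-1})+h(b_{k-1})\bigr).$$
By scaling and symmetry, assume $|e_0|=1$ and $h(a_0)=1\ge h(b_0)$. Iterating these estimates gives
$$|e_k|=1+O(\gamma),\qquad h(a_k)=1+O(\gamma),\qquad h(b_k)=h(b_0)+O(\gamma).$$
By (7), $|\delta_k|\lesssim\alpha_k$ for type $b$, and $|\delta_k|\lesssim\alpha_k/h(b_k)$ for type $a$. We are done if $h(b_0)\ge1/10$.

Suppose $h(b_0)<1/10$. By (1), the segments $f(e_0)$ and $f(e_J)$ have length greater than $2$. The image of the path $a_0a_1\dots a_J$ has length $O(\gamma)<1$.

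This path is monotone. Indeed, every $e_k$ makes an angle $O(\gamma)$ with $e_0$. Each nonzero step $a_k-a_{k-1}$ leaves $e_{k-1}$ on the same side, at an angle in $[\varepsilon/2,\pi-\varepsilon]$.

Extend the path along $e_0$ and $e_J$ until its image reaches the boundary of $B(f(a_0),1)$. Lemma 1 and (2) give
$$\Bigl|\sum_{\text{type }a}\delta_k-\sum_{\text{type }b}\delta_k\Bigr|=|\theta_{e_J}-\theta_{e_0}|\lesssim1 .$$
Hence $\sum_{\text{type }a}\delta_k\lesssim1$. Since $\delta_k\ge-\alpha_k$, it follows that $\sum|\delta_k|\lesssim1$. ∎

Put $T^+=\{z\notin V:W(z)\cap T\ne\emptyset\}$. Lemma 6 says that
$$\sum_T\tau_T\mathbf 1_{T^+}\lesssim1,\qquad|\theta-\theta_T|\lesssim1\ \text{ a.e. on }T^+ .\tag{10}$$
We also have
$$|T^+\cap B(x,t)|\gtrsim t^2\qquad(x\in T,\ 0<t\le s_T).\tag{11}$$
To see this, note that $T$ contains a segment of length $t/2$ starting at $x$. Some point $y$ of it is at distance at least $t/20$ from the three vertices of $T$. By Lemma 5, $\operatorname{dist}(y,V)\gtrsim t$. So $T^+\cap B(x,t)$ contains a disc about $y$ of radius $\gtrsim t$.

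For any disc $B$ of radius $t$, (10) and (11) imply
$$\sum_{T\cap B\ne\emptyset}\tau_T\min(s_T,t)^2\lesssim t^2.\tag{12}$$

**Lemma 7.** *Let $B$ be a disc of radius $t$, and let $2B$ be the concentric disc of radius $2t$.*

(a) *We have $\sum_{s_T>t}\nu_T(B)\lesssim t$ and $\nu(B)\lesssim t\bigl(1+E(2B)^{1/2}\bigr)$.*

(b) *If $\bar\theta$ is the mean of $\theta$ on $B$, then $\|\theta-\bar\theta\|_{L^2(B)}\lesssim t\bigl(1+E(2B)^{1/2}\bigr)$.*

(c) *If $B_2$ contains a vertex, then $\int_{B_1}h^2\|Df\|\lesssim1$.*

*Proof.* (a) Consider the triangles that meet $B$ and have $s_T>t$. Their middle sides contribute at most $2t\sum\tau_T\lesssim t$, by (12). If the shortest side of such a $T$ meets $B$ in length $\lambda_T$, then $T\cap2B$ contains a triangle with base $\lambda_T$ and height $\gtrsim t$. Comparing areas gives $\sum\lambda_T\lesssim t$. This proves the first bound.

The other triangles meeting $B$ lie in $2B$. By Lemma 4(a), (12) and (5), their contribution is
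$$\lesssim\Bigl(\sum\tau_Ts_T^2\Bigr)^{1/2}\Bigl(\sum m_T\Bigr)^{1/2}\lesssim tE(2B)^{1/2}.$$

(b) This follows from (a) and the Sobolev–Poincaré inequality for BV functions.

(c) By Lemma 4(b) and (12), it suffices to show that $\int_{T\cap B_1}\beta\lesssim\alpha_T\min(s,1)^2$. This is clear if $s\le1$. If $s>1$, Lemma 5 shows that each point of $T\cap B_1$ is within $O(1)$ of a vertex of $T$. The points within $O(1)$ of the apex have area $\lesssim\alpha_T$. At the other points $\beta\lesssim1/s$, and $|T\cap B_1|\lesssim\ell\approx\alpha_Ts$. ∎

## 5. The energy is finite

Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$, $|\nabla\eta|\le2$, and $\eta=1$ on $B_1$.

**Lemma 8.** *There are $c,C>0$, depending only on $\varepsilon$, such that*
$$c\,E(B_1)\le-\int\theta\,d\eta\wedge dv+C\bigl(1+E(B_{12})^{1/2}\bigr).$$

*Proof.* Let $I_T=\oint_{\partial T}\eta(\theta_e-\theta_T)\,dv$. We claim that
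$$I_T\ge c\int_T\eta\omega^2-C\nu_T(B_6)-C\int_{T\cap B_6}(1+\omega).\tag{13}$$
If $\omega\le L$ on $T\cap B_2$, this follows from (4).

Otherwise $d_1<1/L$, and the set $T_*=T\cap\{r\le1\}$ meets $B_2$. By (5), $T_*\subset B_6$. Outside $T_*$ we have $\omega<1$, so that part of both integrals is absorbed by the error terms. On $T_*$, (5) gives $|\eta-\eta(z_1)|\,\omega\le4$. We may therefore replace $\eta$ by the constant $\eta(z_1)\ge0$ in both integrals, again within the error terms. Now (13) follows from Lemma 3 with $R=1$.

Sum (13) over $T$, and use (3) and Lemma 7(a). ∎

**Proposition 9.** *$E(\mathbb C)<\infty$.*

*Proof.* Suppose that $E(\mathbb C)=\infty$. We may apply similarities to the source. By scaling and rotating the target, we may also add arbitrary constants to $u$ and $\theta$.

**Step 1: a limit with nonzero Jacobian.** Given $N\ge1$, let $t(z)$ be the least $t$ with $E(B(z,t))=N^2$. Since $\omega$ is locally bounded, $t(z)$ is locally bounded away from zero.

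There is a point $z$ such that $t(z')\ge t(z)/2$ for all $z'\in B(z,100t(z))$. Otherwise we could construct a convergent sequence of points along which $t\to0$. Rescale $B(z,t(z))$ to $B_1$. A covering argument gives
$$E(B_1)=N^2,\qquad E(B_{100})\lesssim N^2 .$$
Normalize $u$ and $\theta$ to have mean zero on $B_{10}$.

By (4), $u/N$ is bounded in $W^{1,2}(B_{10})$. By Lemma 7, $\theta/N$ is bounded in BV and in BMO on $B_{50}$. By the John–Nirenberg inequality, it is bounded in $L^4(B_{10})$. So along a subsequence $N\to\infty$:

* $u/N\to U$ weakly in $W^{1,2}(B_{10})$ and strongly in $L^2(B_{10})$;
* $\theta/N\to\Theta$ strongly in $L^2(B_{10})$;
* $N^{-2}\omega^2\,dA$ converges weakly to a finite measure $\mu$ on $B_{100}$.

Divide Lemma 8 by $N^2$ and pass to the limit. Since $u=-2v$, we get
$$\int\Theta\,d\eta\wedge dU>0.\tag{14}$$

For $z\in B_3$ and $t\le1$, Lemma 7(a) gives $|D\Theta|(B(z,t))\lesssim t\,\mu(B(z,3t))^{1/2}$. The mollification $\Theta_t$ at scale $t$ therefore satisfies
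$$|\nabla\Theta_t(z)|^2\lesssim t^{-2}\mu(B(z,3t)).$$
The integral of the right side over $B_3$ is bounded independently of $t$. Hence $\Theta\in W^{1,2}(B_3)$. Integrating (14) by parts shows that $dU\wedge d\Theta\ne0$ on a subset of $B_2$ of positive measure.

**Step 2: a linear limit.** At almost every point, $U$ and $\Theta$ are differentiable in the $L^2$ sense and $\mu$ has finite upper density. Choose such a point $z_0\in B_2$ at which $dU\wedge d\Theta\neq0$.

Take $t_j\to0$, and then take $N_j\to\infty$ sufficiently fast. In the $N_j$-th configuration, rescale $B(z_0,t_j)$ to $B_1$, and put $n=\lambda t_jN_j$ for a fixed $\lambda>0$. After adding constants to $u$ and $\theta$, we have configurations with $n\to\infty$ and
$$E(B_4)\le Cn^2,\qquad u/n\to X,\quad\theta/n\to Y\quad\text{in }L^2(B_4).\tag{15}$$
Here $X$ and $Y$ are independent linear functions. For the rest of the proof, $C$ denotes constants independent of $n$.

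We use $(X,Y)$ as coordinates, and choose $\lambda$ so that $\{|X|,|Y|\le10\}\subset B_1$. Since $X$ is nonconstant, (4) gives $E(B_1)\to\infty$. By (5), $\omega\le2/\operatorname{dist}(\cdot,V)$. So $B_2$ contains a vertex for large $n$.

We will contradict Lemma 1 using a U-shaped path, with a vertical base and two horizontal legs.

**Step 3: a base with small image.** Let $S_x=\{X=x,\ |Y|\le5\}$ for $0<x<1$. The function $u/n-X$ tends to zero in $L^2$ and is bounded in $W^{1,2}$. Apply the one-dimensional inequality
$$\sup|F|^2\le C\|F\|_2\bigl(\|F\|_2+\|F'\|_2\bigr)$$
on each $S_x$ and integrate in $x$. It shows that $\sup_{S_x}|u/n-X|\to0$ in measure.

By Lemma 7(c) and Fubini's theorem, we can therefore choose $x$, depending on $n$, such that $u\le2n$ on $S_x$ and $\int_{S_x}h^2\|Df\|\le C$. Since $h^{-2}=e^u$, the curve $f(S_x)$ has length at most $Ce^{2n}$. For large $n$ it lies in an open disc $D$ of radius $e^{3n}$.

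**Step 4: most legs meet a triangle whose image leaves $D$.** Let $Z$ be the union of the triangles with $f(T)\subset D$. Since $f$ is injective, Lemma 4(c) gives
$$\int_{Z\cap B_1}e^{2u}\le Cn^2e^{6n}.$$
So $|Z\cap B_1\cap\{u\ge4n\}|\to0$. By (15), $|Z\cap\{5<X<6,\ |Y|<5\}|\to0$.

Put $\Lambda_y=\{0<X<6,\ Y=y\}$. For all $y\in(-5,5)$ outside a set of measure $o(1)$, the segment $\Lambda_y$ contains a point outside $Z$ with $X>5$.

**Step 5: the rotation along most legs.** We claim that for all $y\in(4,5)$ outside a set of measure $o(1)$, every triangle meeting $\Lambda_y$ has $\theta_T>n$.

Let $P=\{0<X<6,\ 4<Y<5\}$. Fix $t_0\in(0,1)$ such that $Y>3$ on the $t_0$-neighbourhood $P'$ of $P$. Let $\chi$ equal $1$ on $(-\infty,n]$, equal $0$ on $[2n,\infty)$, and be affine in between. By (15), $\chi\circ\theta\to0$ in $L^1(P)$.

The values $\theta_T$ on adjacent triangles differ by less than $2\pi$. Hence
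$$|D(\chi\circ\theta)|(P)\le\frac1n\sum\nu_T(P),$$
where the sum is over the triangles that meet $P$ and have $\theta_T\le2n+2\pi$.

By Lemma 7(a), those with $s_T>t_0$ contribute at most $C$ to the sum. For each of the others, pick $x_T\in T\cap P$. By (10), the set $T^+\cap B(x_T,s_T)$ lies, up to a null set, in
$$A=P'\cap\{\theta\le2n+C\}.$$
By (15), $|A|\to0$. By (10) and (11), these triangles satisfy $\sum\tau_Ts_T^2\lesssim|A|$. Lemma 4(a), the Cauchy–Schwarz inequality and (5) bound their contribution by $C|A|^{1/2}E(B_2)^{1/2}=o(n)$.

Thus both the $L^1$ norm and the variation of $\chi\circ\theta$ on $P$ tend to zero. On $\Lambda_y$, its supremum is at most its mean plus its variation. So this supremum is less than $1$ outside a set of $y$ of measure $o(1)$. Discard also the countably many $y$ for which the line $Y=y$ contains a vertex. The claim follows.

In the same way, for most $y\in(-5,-4)$, every triangle meeting $\Lambda_y$ has $\theta_T<-n$.

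**Step 6: the contradiction.** Choose $y_+\in(4,5)$ and $y_-\in(-5,-4)$ satisfying Steps 4 and 5. From $(x,y_\pm)$, follow $\Lambda_{y_\pm}$ in the direction of increasing $X$. Stop on first meeting a triangle $T_\pm$ with $f(T_\pm)\not\subset D$.

The image of the path so far lies in $D$, because $f(S_x)\subset D$ and $Z$ is closed. Continue along a segment in $T_\pm$ until the image first reaches $\partial D$.

Joining these two paths along $S_x$ gives a path of at most five segments to which Lemma 1 applies. Hence $2n<\theta_{T_+}-\theta_{T_-}\le30\pi$, which is false for large $n$. ∎

## 6. Proof of Theorem A

Let $\Phi(v)=\arctan(v/2)$, which is bounded and satisfies $|\Phi''|<\Phi'$. Put $q=\Phi(v)$, $\eta_R(z)=\eta(z/R)$, and
$$I_T(R)=\oint_{\partial T}\eta_R\,(\theta_e-\theta_T)\,dq .$$
By (3), (4), Lemma 7(b) and Proposition 9,
$$\Bigl|\sum_TI_T(R)\Bigr|\lesssim\bigl(1+E(\mathbb C)^{1/2}\bigr)\,E(\mathbb C\setminus B_R)^{1/2}\longrightarrow0\qquad(R\to\infty).$$

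Only the shortest side $e$ and the middle side $e'$ contribute to $I_T(R)$, and $q$ is monotone along each of them. So (2) and (7) give
$$|I_T(R)|\lesssim\frac{|e|\,|e'|}{D_eD_{e'}}\lesssim m_T ,$$
because $D_eD_{e'}\ge d_2d_3$. By (5), $\sum m_T<\infty$. Dominated convergence now gives
$$\sum_T\oint_{\partial T}\theta_e\,dq=0 .$$
Each term is zero if $\kappa_T=0$, and is positive otherwise by Lemma 2. Hence every $\kappa_T$ vanishes, and $u$ is constant. The map $f$ is then an orientation-preserving similarity on each triangle. These similarities agree along edges, so they coincide. ∎

## 7. Proof of Theorem B

The construction uses very flat triangles, as in the Schwarz lantern and the finite element example of Babuška and Aziz [BA].

**Columns.** The vertices are arranged in columns. All vertices of column $i$ have source abscissa $x_i$, target abscissa $X_i$ and weight $h_i>0$. A vertex with source ordinate $y$ has target ordinate $4y$. Put $\xi_i=h_i(1,X_i)\in\mathbb R^2$.

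Consider an edge between columns with $x_i<x_j$, whose target ordinates differ by $H$. It satisfies (1) provided that
$$\det(\xi_i,\xi_j)=\lambda_{ij}:=\sqrt{(x_j-x_i)^2-H^2\bigl(h_i^2h_j^2-\tfrac1{16}\bigr)}.\tag{16}$$
A *front of step $K$* is a bi-infinite zigzag alternating between two columns $a,b$ with $x_b=x_a+1$. Its target ordinates increase by $K$ along each edge, and its edges satisfy (16).

**Advancing a front.** Add columns $c,t$ with $x_c=x_a+\sigma$ and $x_t=x_c+1$, where $\frac12<\sigma<1$. For each edge $AB$ of the front, put a vertex $C$ in column $c$ at the mean ordinate of $A$ and $B$. Put vertices $A',B'$ in column $t$ at the ordinates of $A,B$. Add the triangles $ABC$, $ACA'$ and $BCB'$.

In the source, these triangles tile the region between the old zigzag and the new zigzag $\dots A'CB'\dots$, which has step $K/2$. The same is true in the target if
$$\tfrac12(X_a+X_b)<X_c<X_b<X_t.\tag{17}$$

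For edges of types $ac$, $cb$ and $ct$ we have $H=K/2$. For types $at$ and $bt$ we have $H=0$, so $\lambda_{at}=1+\sigma$ and $\lambda_{bt}=\sigma$. Taking determinants shows that all new edges satisfy (16) if
$$\lambda_{ab}\,\xi_c=\lambda_{cb}\,\xi_a+\lambda_{ac}\,\xi_b,\qquad
\lambda_{ab}\,\xi_t=(1+\sigma)\xi_b-\sigma\xi_a,\tag{18}$$
$$F:=\lambda_{ab}\lambda_{ct}-(1+\sigma)\lambda_{cb}-\sigma\lambda_{ac}=0.\tag{19}$$
The first coordinates of (18), together with (19), are three equations for $h_c,h_t,\sigma$. The second coordinates then define $X_c$ and $X_t$.

**Solving the equations.** Assume $h_b\ge1$. Put
$$\hat h_i=h_i/h_b,\qquad\varrho=h_b/h_a,\qquad\tau=K^2h_b^4,\qquad k=1/(16h_b^4)\in[0,\tfrac1{16}].$$
Then $\lambda_{ij}^2=(x_j-x_i)^2-(H/K)^2\,\tau\,(\hat h_i^2\hat h_j^2-k)$. Regard $\varrho,\tau,k$ as independent parameters.

At $\tau=0$ the function $F$ vanishes identically, so $F/\tau$ is smooth. At $\tau=0$ and $\varrho=1$, the first two equations read $\hat h_c=1$ and $\hat h_t=1$, for every $\sigma$. With these values,
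$$\frac F\tau=\frac{1-k}8\Bigl(\frac{1+\sigma}{1-\sigma}-4\Bigr),$$
which has a simple zero at $\sigma=3/5$.

The implicit function theorem therefore applies, uniformly in $k$. For some small $\tau_0>0$, it gives a smooth solution for $1\le\varrho\le1+\tau_0$ and $0\le\tau\le\tau_0$, with
$$(\hat h_c,\hat h_t,\sigma)=(1,1,\tfrac35)+O(\tau_0).$$
By (16), $h_b^2(X_j-X_i)=x_j-x_i+O(\tau_0)$. So (17) holds when $\tau_0$ is small.

**Iteration.** For $\tau>0$ we have $\lambda_{ab}<1$, $\lambda_{ac}<\sigma$ and $\lambda_{cb}<1-\sigma$. Hence (18) gives
$$h_t-h_c>h_b-h_a\ge0,\qquad h_t\ge h_b+\sigma(h_b-h_a).\tag{20}$$
In particular $h_t\ge1$. The new front has parameters $\varrho'=h_t/h_c$ and $\tau'=\tau\hat h_t^4/4$. At $\tau=0$, equation (18) gives $\varrho'=1+(h_b-h_a)/h_c\le\varrho$. By smoothness there is a constant $C_0$ such that
$$1\le\varrho'\le\varrho+C_0\tau,\qquad\tau'\le\tau/2 .$$

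Start from a front with $h_a=h_b=1$ and $(1+2C_0)K^2\le\tau_0$. Then the parameters stay in the allowed range, and the construction continues forever.

Each source front lies more than $1/2$ further to the right than the last. So the source triangles fill the whole region to the right of the initial front.

By (20), $h_b$ grows at least linearly with the number of steps. The width and the displacement of a target front are $O(h_b^{-2})$, which is summable. So the target fronts converge to a vertical line, and the target triangles fill the region up to that line.

The half-turn about the midpoint of an initial edge preserves the initial front, in both the source and the target. The weight equals $1$ on that front. Use these half-turns to copy the construction to the left. The result is a triangulation of $\mathbb C$ and a triangulation of an open vertical strip, and they satisfy (1) on every edge. ∎
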